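\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{Sharp Bounds on the Spin Fidelity of $N$-qubit Greenberger-Horne-Zeilinger and W States Under Lorentz Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ massive spin-$\frac12$ particles, we bound the spin fidelity seen by a boosted observer over all momentum correlations compatible with a given three-dimensional, axially symmetric one-particle distribution. For the GHZ state we find the exact maximum for every $N$ and every boost. We also find the exact minimum for odd $N$ and Gaussian packets of width up to $2mc/\sqrt5$. For odd $N$ and any isotropic packet, the GHZ fidelity stays above an optimal constant, about $0.0548$ for three qubits. The W state has no such floor: correlations can make its fidelity arbitrarily small at a finite boost, beyond a particle number that we determine asymptotically. At moderate Wigner angles we identify the worst correlations for the W state exactly, and the best ones for $N\ge4$. For an arbitrary spin state and narrow Gaussian packets, both extremes are given to leading order by semidefinite programs.
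\end{abstract}

\textbf{keywords}: Wigner rotation, spin fidelity, momentum correlation, fixed marginals, GHZ state, W state.

\section{Introduction}

A boost rotates the spin of a massive particle through an angle that depends on its momentum. A spin state that is pure for one observer is therefore generally mixed for another. Peres, Scudo and Terno showed this for one particle \cite{peres}, and Gingrich and Adami studied the effect on an entangled pair \cite{ging}. Li and Du found that perfectly correlated momenta can protect a Bell state \cite{li}. They also expanded the loss of purity of many spins to second order in the momentum spread \cite{li2}. Palge and Dunningham compared families of two-particle momentum states and noted that only the diagonal of the momentum density matrix matters \cite{palge}.

For three qubits, Nasr Esfahani and Aghaee \cite{nasr} computed the spin fidelity of the GHZ and W states. They took Gaussian momenta along a single line, with the three momenta independent, two of them equal, or all equal. Their plots show a decrease to a non-zero limit, which correlation raises for the GHZ state and lowers for the W state. Metwally treated these fidelities at sharp Wigner angles \cite{metwally}, and three-particle Bell inequalities were examined in \cite{su,morad}. Recently Churilov characterized a family of one-particle boost channels \cite{churilov}. Hance and Campos Delgado derived contextuality thresholds from the channel of an isotropic packet, including one for the GHZ state, and discussed correlated sources \cite{hance}. The multi-qubit results known to us concern particular momentum states or are perturbative. Outside relativity, Brillant {\it et al.} bounded the fidelity of twirled circuits over Gaussian noise correlations at fixed variances \cite{brillant}. Optimization over all joint laws with given marginals is a classical subject in probability, from which we use a theorem of Wang and Wang \cite{wang}.

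In this paper we replace the three cases of \cite{nasr} by all joint momentum distributions, in three dimensions and for any $N\ge3$, and look for the largest and smallest fidelity. The main results are (\ref{gmax}), (\ref{ww}) and (\ref{floor}) for the GHZ state, (\ref{wmax}), (\ref{wmin}) and (\ref{thr}) for the W state, and (\ref{sdp}) for any spin state. They show which of the observations in \cite{nasr} hold in general and which fail.

\section{Lorentz transformation of the spin state}

We set the particle mass and the speed of light equal to 1. The particles are distinguishable, and spin means Wigner's canonical spin. In the rest frame the state is the product of a pure spin state $|\chi\rangle$ and a momentum state with probability distribution $\mu$ on $\mathbb R^{3N}$. The observer is boosted along the quantization axis $z$ with rapidity $0<\eta<\infty$.

For a momentum with polar angles $(\vartheta,\varphi)$ and modulus $p=\sinh\xi$, put $\tau=\tanh\frac\eta2$ and $t=\tau\tanh\frac\xi2$. The Wigner rotation, through the angle $\Omega=2\alpha$, is \cite{ging,nasr}
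\begin{equation}\label{D}
D(\mathbf p)=\begin{pmatrix}c&se^{-i\varphi}\\-se^{i\varphi}&c\end{pmatrix},\qquad
\tan\alpha=\frac{t\sin\vartheta}{1+t\cos\vartheta}.
\end{equation}
Here and below $c=\cos\alpha$, $s=\sin\alpha$ and $r=\tan\alpha$. Since $0\le s\le t<\tau$, we have $r\le\rho:=\sinh\frac\eta2$. Tracing out the momenta averages the rotated spin state over $\mu$. Its fidelity with $|\chi\rangle$ is
\begin{equation}\label{F}
F_s=\E\,|A|^2,\qquad A=\langle\chi|D(\mathbf p_1)\otimes\cdots\otimes D(\mathbf p_N)|\chi\rangle ,
\end{equation}
where $\E$ is the average over $\mu$.

Now fix a one-particle distribution $\nu$ that has a density and is invariant under rotations about $z$. An overbar denotes its average. A \emph{coupling} is any $\mu$ whose $N$ marginals all equal $\nu$. The couplings form a convex, weakly compact set, and $A$ is bounded and continuous. The values of $F_s$ therefore fill a closed interval $[F^-,F^+]$, which is our object of study.

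The extreme couplings may be singular, as are the perfectly correlated states of \cite{li,nasr}. They are limits of proper wave packets. Divide $\mathbb R^3$ into small cubes $B$ and replace $\mu$ by
\[
\sum\mu(B_1\times\cdots\times B_N)\;\nu(\cdot|B_1)\otimes\cdots\otimes\nu(\cdot|B_N).
\]
This coupling has a density and converges weakly to $\mu$ as the cubes shrink. It is the momentum distribution of a normalizable pure state, namely the square root of the density. It is also that of a mixture of product states. By convexity, every fidelity strictly between $F^-$ and $F^+$ is reached by states of either kind, so none of the effects below requires momentum entanglement.

Two constructions will be used repeatedly. First, any joint law of the $\alpha_i$ with the right marginals extends to a coupling: draw each $(p_i,\vartheta_i)$ from its conditional law given $\alpha_i$. The azimuths remain free. With an independent uniform angle $\beta$, the choice $\varphi_i=\beta+\delta_i$ makes their differences any prescribed functions of the $\alpha_i$. The choice $\varphi_1=\dots=\varphi_{N-1}=\beta$, $\varphi_N=\Phi-(N-1)\beta$ does the same for their sum $\Phi$. In both cases each $\varphi_i$ is uniform and independent of $(p_i,\vartheta_i)$, as required.

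Second, let $Z\in[0,z_0]$ have quantile function $Q$, and let $U$ be uniform on $[0,1]$. The values $Q((j-1+U)/N)$, $j=1,\dots,N$, taken in random order, each have the law of $Z$. Their sum increases with $U$, by at most $z_0$ in total. It thus stays in an interval of length $z_0$ containing $N\overline Z$. We call this the \emph{stratified} coupling.

For isotropic $\nu$ the law of the Wigner angle is explicit. At fixed $t$, the variable $w=\cos\vartheta$ is uniform on $[-1,1]$, and $s^2>y$ reads
\[
t^2w^2+2tyw+y(1+t^2)-t^2<0 .
\]
For $0<y<t^2$ both roots lie in $(-1,1)$, at a distance $2\sqrt{(1-y)(1-y/t^2)}$ from each other. With $x_+=\max(x,0)$, this gives
\begin{equation}\label{tail}
\Prob(s^2>y)=\sqrt{1-y}\;\;\overline{\sqrt{(1-y/t^2)_+}}
=\sqrt{1-y}\;\,\Prob(t^2\sin^2\vartheta>y).
\end{equation}
Since $1-y/t^2\le1-y$, it follows that
\begin{equation}\label{sand}
y\le\Prob(s^2\le y)\le Ky\quad(0\le y\le1),\qquad K=\overline{t^{-2}}.
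\end{equation}
By a \emph{Gaussian packet} we mean the density proportional to $e^{-p^2/\gamma^2}$ on $\mathbb R^3$. In this case $t\le\tau p/2$ and $\coth^2\frac\xi2\le1+2/p+4/p^2$ give
\begin{equation}\label{gtail}
\Prob(s^2>y)\le e^{-4y/(\tau^2\gamma^2)},\qquad
K\le\frac1{\tau^2}\Big(1+\frac4{\gamma\sqrt\pi}+\frac8{\gamma^2}\Big).
\end{equation}
In particular, $s^2$ becomes uniform on $[0,1]$ as $\gamma,\eta\to\infty$.

\section{GHZ state}

For $|\chi\rangle=(|{\uparrow}\cdots{\uparrow}\rangle+|{\downarrow}\cdots{\downarrow}\rangle)/\sqrt2$ and $\Phi=\sum\varphi_i$, Eq.~(\ref{D}) gives
\begin{equation}\label{gamp}
|A|^2=\begin{cases}\prod c_i^2+\sin^2\Phi\,\prod s_i^2,&N\text{ odd},\\[3pt]
\big(\prod c_i+\cos\Phi\,\prod s_i\big)^2,&N\text{ even}.\end{cases}
\end{equation}
Independent momenta yield $F_s=(\overline{c^2})^N+\frac12(\overline{s^2})^N$.

First we maximize. Apply the inequality of arithmetic and geometric means (AM--GM) to each of $\prod c_i^2$, $\prod s_i^2$ and $\prod c_is_i$. The resulting bound on (\ref{gamp}) is attained when all $\alpha_i$ are equal and $\Phi=\pi/2$ (odd $N$) or $\Phi=0$ (even $N$). Hence, for every $\nu$ and every boost,
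\begin{equation}\label{gmax}
F^+=\overline{c^{2N}+s^{2N}}\quad(N\text{ odd}),\qquad
F^+=\overline{(c^N+s^N)^2}\quad(N\text{ even}).
\end{equation}
For isotropic $\nu$, (\ref{sand}) then gives $1/(N+1)\le F^+\le2(K+1)/(N+1)$. The best correlations turn an exponential decay in $N$ into a decay as $1/N$, and no correlation does better.

Next we minimize, beginning with odd $N$. Put
\[
X=-\ln c^2,\qquad b=2\ln\cosh\tfrac\eta2,\qquad g=e^{-\overline X},
\]
so that $0\le X\le b$. Choosing $\Phi=0$ in (\ref{gamp}) shows that $F^-=M_N$, where $M_N$ is the minimum of $\E\exp(-\sum X_i)$ over all couplings. Jensen's inequality bounds $M_N$ from below. The stratified coupling and Hoeffding's lemma \cite{hoeff} bound it from above:
\begin{equation}\label{rate}
g^N\le M_N\le e^{b^2/8}g^N .
\end{equation}
So $g$ is the exact decay factor per particle for every $\nu$. In the isotropic case, integrating (\ref{tail}) against $dy/(1-y)$ gives
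\begin{equation}\label{Xbar}
\overline X=1-\overline{\frac{1-t^2}{t}\,\mathrm{artanh}\,t}\;\le\;\overline{t^2}.
\end{equation}

To find $M_N$ exactly we use the theorem of Wang and Wang \cite{wang}, in the form given in \cite{bernard}. Let $X\ge0$ have a finite mean, a non-increasing density and quantile function $Q$. Define
\[
H(u)=(N-1)Q((N-1)u)+Q(1-u).
\]
Let $G(a)$ be the mean of $H$ over $[a,1/N]$, and let $a$ be the smallest point of $[0,1/N]$ with $H(a)\le G(a)$. The theorem states that, for convex $f$, the minimum of $\E f(\sum X_i)$ over all joint laws with these marginals is
\[
N\int_0^af(H(u))\,du+(1-Na)f(G(a)).
\]

We check its hypothesis for a Gaussian packet with $\gamma^2\le4/5$, at any boost. Put $v=\tanh^2\frac\xi2$, so that $p^2=4v/(1-v)^2$. The vector $t\hat{\mathbf p}$ has a density in the ball of radius $\tau$ proportional to
\[
(1+v)(1-v)^{-4}\exp\Big[-\frac{4v}{\gamma^2(1-v)^2}\Big].
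\]
Its logarithmic derivative in $v$ is
\[
\frac1{1+v}+\frac4{1-v}-\frac4{\gamma^2}\,\frac{1+v}{(1-v)^3}\le0 ,
\]
because the first two terms add to at most $5/(1-v)$. The density is therefore radially non-increasing, and so is its projection on the $xy$-plane. Hence $T(y)=\Prob(t^2\sin^2\vartheta>y)$ is convex and non-increasing. By (\ref{tail}),
\[
\Prob(X>x)=e^{-x/2}\,T(1-e^{-x}).
\]
Both factors are non-negative, convex and non-increasing, so the product is convex. Thus $X$ has a non-increasing density.

We conclude that for odd $N$, every Gaussian packet with $\gamma\le2/\sqrt5$ and every boost,
\begin{equation}\label{ww}
F^-=M_N=N\int_0^ae^{-H(u)}du+(1-Na)\,e^{-G(a)},
\end{equation}
with $Q$ determined by (\ref{tail}). Since $H(0)=b$ and $G(0)=N\overline X$, this reduces to $F^-=g^N$ as soon as $N\overline X\ge b$.

There is also a floor that does not depend on the packet or the boost. Let $\Lambda_N$ be the minimum of $\E\prod U_i$ over dependent uniform variables on $[0,1]$. This constant was computed in \cite{wang}. It is the right side of (\ref{ww}) with $e^{-H(u)}=u(1-(N-1)u)^{N-1}$, and $\Lambda_3\approx0.0548$. For isotropic $\nu$, let $U_i$ be the distribution function of $c^2$ evaluated at $c_i^2$. Then $U_i$ is uniform, and $U_i\le c_i^2$ by (\ref{sand}). Consequently, for odd $N$ and every isotropic packet, boost and coupling,
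\begin{equation}\label{floor}
F_s\ge\Lambda_N>0 .
\end{equation}
The constant is optimal. Take minimizing uniforms, let $c_i^2$ be the $U_i$-quantile of $c^2$, and set $\Phi=0$. For Gaussian packets with $\gamma,\eta\to\infty$ we have $c_i^2\to U_i$, and so $F_s\to\Lambda_N$. In this limit the whole range tends to $[\Lambda_N,\,2/(N+1)]$. For three qubits it is $[\Lambda_3,\frac12]$, while independent momenta give $\frac3{16}$.

Now let $N$ be even and put $h=(\prod c_i^2)^{1/N}$. By AM--GM, $\prod s_i\le(1-h)^{N/2}$. Therefore $|A|^2\ge(h^{N/2}-(1-h)^{N/2})_+^2$, which is a convex non-decreasing function of $h$. Since $\E h\ge g$, Jensen's inequality and the choice $\Phi=\pi/2$ give
\begin{equation}\label{even}
\big(g^{N/2}-(1-g)^{N/2}\big)_+^2\le F^-\le M_N .
\end{equation}
For a Gaussian packet with $\gamma\le2/\sqrt5$, (\ref{Xbar}) gives $\overline X\le3\gamma^2/8<\ln2$, so $g>\frac12$. Then $F^-/g^N\to1$ exponentially fast in $N$.

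The floor (\ref{floor}), however, has no analogue for even $N$. Give half of the particles the $U$-quantile of $c^2$ and the other half the $(1-U)$-quantile, and set $\Phi=\pi$. As $\gamma,\eta\to\infty$ the two products in (\ref{gamp}) become equal, and $F^-\to0$.

Finally, consider the geometry of \cite{nasr}: momenta along the positive $x$-axis with density proportional to $e^{-p^2/\gamma^2}$. Here $\varphi_i=0$ and $r=t$. For odd $N$ we have $|A|^2=\prod c_i^2$, so the range is $[M_N,\overline{c^{2N}}]$. The perfectly correlated case of \cite{nasr} is therefore the best of all couplings.

In this geometry (\ref{ww}) holds for all $\gamma\le2$. Indeed, the density of $X=\ln(1+\tau^2v)$ is proportional to
\[
v^{-1/2}(1+v)(1+\tau^2v)(1-v)^{-2}\exp\Big[-\frac{4v}{\gamma^2(1-v)^2}\Big].
\]
Its logarithmic derivative in $v$ is at most
\[
\frac4{1-v^2}-\frac1{2v}-\frac{1+v}{(1-v)^3}.
\]
This is non-positive by AM--GM applied to the last two terms, because $(1+v)^3\ge1+3v\ge8v(1-v)$.

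\section{W state}

Let $|\chi\rangle$ be the uniform superposition of the $N$ states with one spin up. The diagonal matrix elements in (\ref{F}) equal $\prod c_k$. The element that moves the up spin from $j$ to $i$ equals $-r_ir_je^{-i(\varphi_i-\varphi_j)}\prod c_k$. Hence
\begin{equation}\label{wamp}
A=\prod c_k\,\Big[1+\frac1N\sum r_j^2-\frac1N\Big|\sum r_je^{i\varphi_j}\Big|^2\Big].
\end{equation}

We begin with the maximum. Give all particles the same $\alpha$ and put $\varphi_j=\beta+2\pi j/N$, so that the transverse momenta point to the vertices of a regular polygon. Then $A=c^{N-2}$, and $F^+\ge\overline{c^{2N-4}}$.

For the converse, suppose that all $s_i^2\le2/N$. Write $x_i=c_i^2$, and let $\langle\cdot\rangle$ be the arithmetic mean over the particles. The bracket in (\ref{wamp}) lies between $1-(N-1)\langle r^2\rangle$ and $1+\langle r^2\rangle$. As $\langle r^2\rangle\le2/(N-2)$, its modulus is at most $1+\langle r^2\rangle=\langle1/x\rangle$. So
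\begin{equation}\label{wup}
A^2\le\langle1/x\rangle^2\prod x_i .
\end{equation}
For $N\ge4$ we show that the right side is at most $\langle x^n\rangle$, where $n=N-2$. Put $d_i=\ln x_i-\langle\ln x\rangle$ and $\psi(\lambda)=\ln\langle e^{\lambda d}\rangle$. The claim is then $2\psi(-1)\le\psi(n)$.

The $d_i$ lie in an interval of length $\ell=\ln(1+2/n)$. The derivatives $\psi''$ and $\psi'''$ are the second and third central moments of a law on this interval, so $|\psi'''|\le\ell\psi''$. This is the self-concordance estimate of \cite{bach}. It implies
\[
\psi''(0)e^{-\ell|\lambda|}\le\psi''(\lambda)\le\psi''(0)e^{\ell|\lambda|}.
\]
We integrate twice, using $\psi(0)=\psi'(0)=0$. For $n\ge2$ we have $\ell\le\ln2$ and $n\ell\ge2\ln2$, so
\begin{align*}
2\ell^2\psi(-1)&\le2(e^\ell-1-\ell)\,\psi''(0)\le(2-2\ln2)\,\psi''(0),\\
\ell^2\psi(n)&\ge(e^{-n\ell}-1+n\ell)\,\psi''(0)\ge(2\ln2-\tfrac34)\,\psi''(0).
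\end{align*}
The claim follows because $\ln2>11/16$. When some $s_i^2>2/N$ we use $A^2\le1$. Averaging, we obtain for $N\ge4$ and every $\nu$
\begin{equation}\label{wmax}
0\le F^+-\overline{c^{2N-4}}\le N\,\Prob(s^2>2/N).
\end{equation}

The polygon is thus exactly optimal whenever $s^2\le2/N$ almost surely, and in particular for all packets when $\tau^2\le2/N$. For Gaussian packets at any boost, (\ref{gtail}) bounds the error by $Ne^{-8/(N\tau^2\gamma^2)}$. The constant $2/N$ cannot be increased. If $\nu$ concentrates at an angle with $s^2>2/N$, equal azimuths give $c^{2N-4}(Ns^2-1)^2$, which beats the polygon.

For $N=3$ the right side of (\ref{wup}) equals
\[
\langle x\rangle+\frac1{18}\sum_{\rm cyclic}\frac{x_1(x_2-x_3)^2}{x_2x_3}.
\]
Using $x_i\ge\frac13$ and $\sum_{j<k}(x_j-x_k)^2\le3\sum(x_i-\overline x)^2$, we get
\begin{equation}\label{wmax3}
0\le F^+-\overline{c^2}\le\tfrac92\,\mathrm{Var}(s^2)+3\,\Prob(s^2>\tfrac23).
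\end{equation}
The polygon is then optimal up to terms of fourth order in the Wigner angle.

At large $N$ the maximum is again of order $1/N$. Put $S=\sum s_i^2$. Since $c_k\le e^{-s_k^2/2}$ and $\sum_{i\ne j}s_is_j\le NS$, Eq.~(\ref{wamp}) gives $|A|\le(1+eS)e^{-S/2}$. The maximum of $(1+eS)^2e^{-S/2}$ is $16e^{1/(2e)}<20$. Hence $A^2\le20e^{-S/2}\le20\langle e^{-Ns^2/2}\rangle$. For isotropic $\nu$, (\ref{sand}) yields $1/(N-1)\le F^+\le40K/N$.

We turn to the minimum. Let $e_k$ be the elementary symmetric polynomials in $r_1,\dots,r_N$, and put $\kappa=2/N$. By (\ref{wamp}),
\begin{equation}\label{L}
A\ge L:=(1-\kappa e_2)\prod c_k ,
\end{equation}
with equality for equal azimuths.

If $L<0$, the azimuths can be chosen so that $A=0$. To see this, pick signs $\epsilon_j$ successively, each opposite to the current partial sum of the $\epsilon_jr_j$. Then $(\sum\epsilon_jr_j)^2\le\sum r_j^2$. Start from equal azimuths and turn the particles with $\epsilon_j=-1$ through a common angle from $0$ to $\pi$. The amplitude increases continuously from $L$ to at least $\prod c_k>0$, and so passes through zero. It follows that
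\begin{equation}\label{minL}
F^-=\min\E\,L_+^2 ,
\end{equation}
where the minimum is over the joint laws of the $\alpha_i$. Equal angles give $L=c^{N-2}(1-Ns^2)$.

Suppose now that all $s_i^2\le1/(8N-9)$. This is the same as $r_i^2\le q:=\kappa/(16-10\kappa)$. Put
\[
a_0=1-\kappa\sum_{3\le j<k}r_jr_k,\qquad b_0=\kappa\sum_{j\ge3}r_j,\qquad \Pi=\prod c_k .
\]
Then $0\le a_0\le1$ and $0\le b_0\le(2-2\kappa)\sqrt q$. With $\partial_i=\partial/\partial\alpha_i$, we find
\begin{align*}
L/\Pi&\ge1-(2-\kappa)q>0,\\
0\le-\partial_1L/\Pi&=a_0r_1+b_0(1-r_1r_2)+\kappa r_2\le(3-\kappa)\sqrt q,\\
-\partial_1\partial_2L/\Pi&=\kappa-a_0r_1r_2-b_0(r_1+r_2)\ge\kappa-(5-4\kappa)q\ge0 .
\end{align*}
The same bounds hold for $\partial_2L$ as for $\partial_1L$. Therefore
\[
\frac{\partial_1\partial_2(L^2)}{2\Pi^2}\le\big[(3-\kappa)^2+(5-4\kappa)+\kappa(2-\kappa)\big]q-\kappa
=(14-8\kappa)q-\kappa\le0 .
\]
By symmetry, all mixed second derivatives of $L^2$ are non-positive on this cube.

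Lorentz's rearrangement inequality \cite{lorentz} states that the sum of such a function over the rows of an array is smallest when all columns are ordered alike. Take as rows the $N$ cyclic shifts of $(\alpha_1,\dots,\alpha_N)$. This gives $L^2\ge\langle c^{2N-4}(1-Ns^2)^2\rangle$ on the cube. Outside the cube we use $L_+^2\ge0$. Thus, for $N\ge3$ and every $\nu$,
\begin{equation}\label{wmin}
0\le\overline{c^{2N-4}(1-Ns^2)_+^2}-F^-\le N\,\Prob\Big(s^2>\frac1{8N-9}\Big).
\end{equation}
When the probability on the right vanishes, equal momenta are exactly the worst coupling. For three qubits this covers all packets with $\cosh\eta\le8/7$.

At larger angles or larger $N$ the minimum reaches zero. By (\ref{minL}), $F^-=0$ exactly when some coupling has $2e_2\ge N$ almost surely. Since $2e_2\le(N-1)e_1^2/N$, this requires $e_1\ge N/\sqrt{N-1}$, and hence $(N-1)\,\overline r^{\,2}\ge1$. Conversely, the stratified coupling has $e_1\ge N\overline r-\rho$. If $N\overline r\ge3\rho$, then
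\[
2e_2=e_1^2-\sum r_j^2\ge e_1(e_1-\rho)\ge N\overline r\,(N\overline r-3\rho).
\]
So, for every $\nu$ and every boost,
\begin{equation}\label{thr}
F^->0\ \text{ if }\ N<\frac1{\overline r^{\,2}}+1,\qquad
F^-=0\ \text{ if }\ N\ge\frac1{\overline r^{\,2}}+\frac{3\rho}{\overline r}.
\end{equation}
For Gaussian packets with $\gamma\to0$ at fixed boost, $\overline r\sim\sqrt\pi\,\tau\gamma/4$. Both thresholds are then asymptotic to $16/(\pi\tau^2\gamma^2)$. At that particle number the GHZ lower bounds (\ref{rate}) and (\ref{even}) still tend to $e^{-4/\pi}$.

Three qubits already suffice if the packet is wide. Let $\nu$ be isotropic with $K\le5/4$. Take three uniform variables with sum $3/2$ \cite{gaffke}, for instance $U_1=U$, $U_2=U+\frac12\bmod1$ and $U_3=\frac32-U_1-U_2$. Let $s_i^2$ be the $U_i$-quantile of $s^2$. By (\ref{sand}), $s_i^2\ge U_i/K$, so $\sum s_i^2\ge6/5$.

We claim that this forces $e_2\ge3/2$. Since $\sum s_i^2$ increases strictly with each $r_i$, it is enough to show that $e_2=3/2$ implies $\sum c_i^2\ge9/5$. When $e_2=3/2$,
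\[
\sum c_i^2=\frac{2e_1^2-2e_1e_3-3/4}{1/4+(e_1-e_3)^2},
\]
so we need $e_1^2+8e_1e_3-9e_3^2\ge6$. The inequalities $e_1^2\ge3e_2$ and $e_1e_2\ge9e_3$ give
\[
8e_1e_3-9e_3^2\ge\tfrac{13}2e_1e_3\ge9e_3/e_1 .
\]
Schur's inequality gives $e_1^2+9e_3/e_1\ge4e_2=6$, which proves the claim. Hence $F^-=0$ for $N=3$ whenever $K\le5/4$.

By (\ref{gtail}), this condition holds for the three-dimensional Gaussian packet with $\gamma=20$, the width used in \cite{nasr}, whenever $\cosh\eta\ge21$. At such a boost, normalizable states bring the W fidelity arbitrarily close to zero, while the GHZ fidelity cannot fall below $\Lambda_3$.

Finally, in the collinear geometry of \cite{nasr} we have $A=L$. Perfect correlation is therefore again the worst coupling when $s^2\le1/(8N-9)$ almost surely. For three equal momenta,
\begin{equation}\label{corr}
F_s=\tfrac18\,\overline{(1+\cos\Omega)(3\cos\Omega-1)^2}.
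\end{equation}
This corrects the polynomial printed in \cite{nasr}, which does not vanish at $\cos\Omega=1/3$ although the overlap does. As $\gamma\to\infty$ we have $\cos\Omega\to1/\cosh\eta$. The limiting fidelity is zero at $\cosh\eta=3$ and then rises towards $1/8$. For all sufficiently wide packets, the W fidelity is therefore not monotone in the boost.

\section{Other spin states}

Let $|\chi\rangle$ be arbitrary. If the azimuths are independent given the $\alpha_i$, the average of $A$ over them is $\prod c_i$. Jensen's inequality then gives $F_s\ge\E\prod c_i^2$. So independent momenta always give $F_s\ge(\overline{c^2})^N$, and equal angles show that $F^+\ge\overline{c^{2N}}$. Both bounds are equalities for $|{\uparrow}\cdots{\uparrow}\rangle$.

For narrow Gaussian packets, both ends of the range can be found for every state. We start from a second-order expansion like that of \cite{li2}. Write $\bigotimes D(\mathbf p_i)=e^{iJ}$ with $J=\sum\mathbf a_i\cdot\boldsymbol\sigma_i$. By (\ref{D}), $\mathbf a_i$ lies in the $xy$-plane, and
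\[
|\mathbf a_i|=\alpha_i\le p_i,\qquad \mathbf a_i=\tfrac\tau2\,\hat{\mathbf z}\times\mathbf p_i+O(p_i^2).
\]
Let $\Gamma$ be the $2N\times2N$ symmetrized covariance matrix of the operators $\sigma_i^x,\sigma_i^y$ in the state $|\chi\rangle$. Then
\[
|A|^2=1-\mathbf a^T\Gamma\mathbf a+O(\|J\|^4).
\]

Let $C$ be $2/\gamma^2$ times the covariance matrix of the $N$ planar vectors $\hat{\mathbf z}\times\mathbf p_i$. It is positive semidefinite, and its diagonal $2\times2$ blocks are identities. Conversely, every such matrix comes from a jointly Gaussian coupling. Denote the set of these matrices by $\mathcal C$. The remainders are controlled by one-particle moments, so they are uniform over couplings. At fixed $N$ we obtain
\begin{equation}\label{sdp}
\begin{aligned}
1-F^+&=\frac{\tau^2\gamma^2}8\,\min_{C\in\mathcal C}\mathrm{Tr}\,\Gamma C+O(\gamma^3),\\
1-F^-&=\frac{\tau^2\gamma^2}8\,\max_{C\in\mathcal C}\mathrm{Tr}\,\Gamma C+O(\gamma^3).
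\end{aligned}
\end{equation}
Both are semidefinite programs. The off-diagonal blocks of $C=I$ can be perturbed in any direction. Hence the two values agree exactly when the off-diagonal blocks of $\Gamma$ vanish, that is, when there are no connected transverse two-spin correlations.

For the GHZ state $\Gamma=I$, so momentum correlations have no effect at this order. For the W state the diagonal blocks are $I_2$ and the off-diagonal blocks are $(2/N)I_2$. Then
\[
\mathrm{Tr}\,\Gamma C=2N-4+\frac2N\,\mathrm{Tr}\sum_{i,j}C_{ij},
\]
which ranges over $[2N-4,\,6N-4]$. In units of $\tau^2\gamma^2/4$, the W state loses $N-2$ with the best correlations, $N$ with none and $3N-2$ with the worst. This is the narrow-packet counterpart of the greater sensitivity of the W state seen in \cite{nasr}.

\section{Conclusions}

We have bounded the spin fidelity of $N$ boosted particles over all momentum correlations with fixed one-particle distributions. The effects depend only on the joint momentum distribution, and separable momentum states produce all of them.

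For the GHZ state with odd $N$ and isotropic packets, the non-zero limit reported in \cite{nasr} extends to every correlation, with the optimal floor $\Lambda_N$. No uniform floor exists for even $N$. For the W state, correlations can raise the fidelity as well as lower it, and they can bring it arbitrarily close to zero at a finite boost. For isotropic packets with finite $K$, such as Gaussians, the best correlations leave both states with a fidelity of order $1/N$.

Some extremes are bounded here but not computed exactly. They are the GHZ minimum for even $N$ or for wide packets, the W maximum for $N=3$ or beyond $s^2=2/N$, and the W minimum between the regimes of (\ref{wmin}) and (\ref{thr}).

\end{document}
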